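\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,geometry,hyperref}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\injrad}{injrad}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\spt}{spt}
\newcommand{\II}{\mathrm{II}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A short proof of Song's index bounds]{A short proof of the index bounds for the Betti numbers and singular set of minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a closed embedded minimal hypersurface of area at most $A$ in a closed Riemannian manifold $M^{n+1}$, smooth away from a set of dimension at most $n-7$. We give a short proof of A. Song's estimates
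$$\sum_{i=0}^n b^i(\Sigma)\leq C_A\big(1+\ind(\Sigma)\big)\qquad (2\leq n\leq 6),$$
$$\mathcal{H}^{n-7}\big(\Sing(\Sigma)\big)\leq C_A\big(1+\ind(\Sigma)\big)^{7/n}\qquad (n\geq 7),$$
including the linear dependence of $C_A$ on $A$ when $n=2$. The index serves only to produce a finite set lying close to every unstable ball. The topology, and the singular points in dimension $8$, are then controlled by adding up the monotonicity formulas centered at the points of that set.
\end{abstract}

\maketitle

\section*{Introduction}

This note is about how complicated a closed minimal hypersurface of bounded area can be, given its Morse index. A. Song \cite{Song} answered this question with two theorems, one on the topology in low dimensions and one on the singular set in high dimensions. We give a short proof of both.

Throughout, $(M^{n+1},g)$ is a closed Riemannian manifold, area means $n$-dimensional Hausdorff measure, and the $b^i$ are the Betti numbers over an arbitrary field.

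\begin{theo}[Song]\label{maina}
Suppose that $2\leq n\leq 6$ and $A>0$. Every closed, smoothly embedded minimal hypersurface $\Sigma\subset M$ with $\area(\Sigma)\leq A$ satisfies
$$\sum_{i=0}^n b^i(\Sigma)\leq C_A\big(1+\ind(\Sigma)\big),$$
where $C_A=C_A(M,g,A)$. If $n=2$, one can take $C_A=CA$ with $C=C(M,g)$.
\end{theo}

When $n\geq 7$, a closed embedded minimal hypersurface means a stationary integral $n$-varifold of multiplicity one whose support $\Sigma$ is smoothly embedded outside a closed set $\Sing(\Sigma)$ of Hausdorff dimension at most $n-7$. Its index is that of the regular part.

\begin{theo}[Song]\label{mainb}
Suppose that $n\geq 7$ and $A>0$. Every closed embedded minimal hypersurface $\Sigma\subset M$ with $\area(\Sigma)\leq A$ satisfies
$$\mathcal{H}^{n-7}\big(\Sing(\Sigma)\big)\leq C_A\big(1+\ind(\Sigma)\big)^{7/n},$$
where $C_A=C_A(M,g,A)$.
\end{theo}

Theorem \ref{maina} was preceded by the compactness and finiteness theorems of B. Sharp \cite{Sharp}, O. Chodosh, D. Ketover and D. Maximo \cite{CKM}, and R. Buzano and Sharp \cite{BS}. To obtain a bound linear in the index, Song covers $\Sigma$ by balls at the scale where stability is lost. He removes an almost conical region assembled from chains of annuli, proves a dichotomy for the remaining balls by compactness and a case analysis, and extracts many disjoint unstable balls by induction on scales. For the linear dependence on $A$ when $n=2$, he repeats the construction with the removable singularity theorem of Meeks-P\'erez-Ros \cite{MPR}.

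Song's method was adapted to free boundary hypersurfaces by S. Cordero-Misteli and G. Franz \cite{CF}, and to prescribed mean curvature by N. Aiex, S. McCurdy and P. Minter \cite{AMM2}. To our knowledge it has remained the only method for $3\leq n\leq 7$. For $n\geq 8$, the last three authors \cite{AMM1} bounded the Minkowski content of the singular set, with the exponent $1$ in place of $7/n$. For $n=2$, R. Caniato \cite{Caniato} recently proved the stronger inequality $b_1(\Sigma;\mathbb{Z}_2)\leq C(\ind(\Sigma)+\area(\Sigma))$, which we do not recover. His proof uses the Riemann-Roch theorem and balanced holomorphic maps, and is specific to surfaces.

Our proof starts from the same local estimates as Song's: those of R. Schoen \cite{Sc} and Schoen and L. Simon \cite{SS} for stable hypersurfaces and, for Theorem \ref{mainb} only, that of A. Naber and D. Valtorta \cite{NV}. None of these involves the index. What we simplify is the passage from them to the global bounds. There is no almost conical region, no induction on scales and no lamination theory. For Theorem \ref{maina} the passage uses no limiting argument and is the same for all $2\leq n\leq 6$. It also gives a little more: $\Sigma$ has a Morse function with at most
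\begin{equation}\label{morse}
C K^n A\,\big(1+\ind(\Sigma)\big)
\end{equation}
critical points, where $C=C(M,g)$ and $K$ is the constant in the curvature estimate for stable hypersurfaces.

\subsection*{Organization}
Section \ref{outline} describes the method and where its ideas come from. Section \ref{common} contains two lemmas valid in all dimensions. Theorems \ref{maina} and \ref{mainb} are proved in Sections \ref{betti} and \ref{singular}, and Section \ref{open} recalls an open problem. The Appendix proves a variant of the Chern-Lashof inequality.

\section{Outline of proofs}\label{outline}

\subsection{Definition of the density $e_p$}
Fix an isometric embedding $M\subset\R^N$. Distances and open balls $B(x,r)$ are those of $\R^N$. We write $D$ for derivatives in $\R^N$, $\nabla$ for derivatives along $\Sigma$, and $\II$ for the second fundamental form of $\Sigma$ in $\R^N$. Given $p\in\R^N$, set
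$$e_p(x):=\frac{|(x-p)^\perp|^2}{|x-p|^{n+2}},$$
where $\perp$ is the projection onto the orthogonal complement of $T_x\Sigma$ in $\R^N$. This is the integrand in the monotonicity formula. It measures how far $\Sigma$ is from being a cone with vertex $p$, and its integral over $\Sigma$ is at most $CA$.

\subsection{Outline of proof of Theorem \ref{maina}}
By selecting disjoint unstable balls, smallest first, we find a set $P$ of at most $\ind(\Sigma)+C$ points such that $\Sigma$ is stable at the scale $\rho:=\dist(\cdot,P)$. Thus $\rho|\II|$ is bounded, independently of the index. We then smooth $\rho$ by an explicit formula into a function $f$. Averaging over linear perturbations of $f$ bounds the total Betti number by a multiple of
$$\int_{\{|\nabla f|<\delta\}}\rho^{-n}.$$
At a given point of $\Sigma$, either the formula for $f$ involves two points of $P$ at comparable distances, or $f$ is close to the distance to a single $p\in P$. The first situation occurs at boundedly many scales per point of $P$. In the second, $\nabla f$ can be small only where $\rho^{-n}\leq Ce_p$. So each point of $P$ contributes at most $CA$ to the integral.

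Several ingredients are borrowed. Curvature bounds in terms of the distance to a finite set appear in \cite{CKM} for sequences of bounded index. The principle that monotonicity leaves few non-conical scales is that of quantitative stratification \cite{CN}, and Song \cite{Song} uses it for the same purpose as we do. The formula for $f$ uses the farthest-point ordering \cite{Gonzalez}, which is known to give linear-size approximations in computational topology \cite{CJS}. The averaging argument goes back to Chern and Lashof \cite{ChernLashof}.

\subsection{Outline of proof of Theorem \ref{mainb}}
We cover the singular set by stable balls of radius comparable to $\rho$, and apply \cite{NV} in each. If $n=7$, each ball carries a definite amount of $\sum_{p\in P}\int e_p$, which bounds the number of balls. If $n\geq 8$, it suffices to count the balls of each size and sum a geometric series.

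\subsection{Constants}
The letter $C$ denotes constants depending only on $(M,g)$ and the fixed embedding, and $C_A$ denotes constants which may also depend on $A$. Both can change from line to line. Neither depends on $\Sigma$ or its index.

\section{Monotonicity and unstable balls in all dimensions}\label{common}

In this section $\Sigma$ is as in Theorem \ref{maina} or Theorem \ref{mainb}. We assume that its index is finite, since otherwise there is nothing to prove.

\subsection{The monotonicity formula}
As $\Sigma$ is stationary in $M$, its mean curvature vector $H$ in $\R^N$ satisfies $|H|\leq C$. Hence $e^{Cr}r^{-n}\area(\Sigma\cap B(x,r))$ is nondecreasing in $r$ \cite[\S 17]{Simon}, and
\begin{align}
\area(\Sigma\cap B(x,r))&\leq CAr^n &&\text{for } x\in M,\ r>0,\label{upper}\\
\area(\Sigma\cap B(x,r))&\geq C^{-1}r^n &&\text{for } x\in \Sigma,\ 0<r\leq 1.\label{lower}
\end{align}

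\begin{lemma}\label{energy}
For every $p\in M\setminus\Sigma$ we have $\int_\Sigma e_p\leq CA$.
\end{lemma}

\begin{proof}
The vector field $X=|x-p|^{-n}(x-p)$ is smooth near $\Sigma$, and $\operatorname{div}_\Sigma X=ne_p$. Therefore
$$n\int_\Sigma e_p=-\int_\Sigma\langle H,X\rangle\leq C\int_\Sigma|x-p|^{1-n}\leq CA,$$
where the last step follows from (\ref{upper}) by summing over dyadic annuli.
\end{proof}

\subsection{The finite set $P$}
Call a ball $B$ centered on $\Sigma$ \emph{unstable} if the second variation of area in $M$ is negative on some normal field compactly supported in the regular part of $\Sigma\cap B$, and \emph{stable} otherwise. At most $\ind(\Sigma)$ such fields can have pairwise disjoint supports.

\begin{lemma}\label{pierce}
Given $\bar r\in(0,1]$, there is a nonempty set $P\subset M\setminus\Sigma$ of $m\leq\ind(\Sigma)+C(M,g,\bar r)$ points such that $\rho:=\dist(\cdot,P)$ satisfies, for all $x\in\Sigma$:
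$$\rho(x)\leq\bar r\quad\text{and}\quad B(x,\rho(x)/5)\text{ is stable}.$$
\end{lemma}

\begin{proof}
We first recall why every $x\in\Sigma$ is the center of a stable ball (compare \cite{Song,AMM1}). This is clear if $x$ is regular. If $x$ is singular, every admissible field vanishes near $x$. So if all balls around $x$ were unstable, we would find infinitely many negative directions with disjoint supports. By compactness of $\Sigma$, it follows that the radii of unstable balls have a positive lower bound.

Choose $B_1,B_2,\dots$ as follows. As long as there are unstable balls disjoint from $B_1,\dots,B_{j-1}$, let $B_j$ be one whose radius is less than twice the infimum of their radii. The process stops after at most $\ind(\Sigma)$ steps. Also cover $M$ by $C(M,g,\bar r)$ balls of radius $\bar r/2$ centered on $M$. Form $P$ by taking one point of $M\setminus \Sigma$ in each of these balls and in each $B_j$. Then $\rho\leq\bar r$ on $M$.

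An unstable ball $B(x,r)$ must meet some $B_j$. The first $B_j$ that it meets has radius less than $2r$, hence lies in $B(x,5r)$. Thus $r>\rho(x)/5$.
\end{proof}

The index plays no further role.

\section{Betti numbers in dimensions $3$ to $7$}\label{betti}

Let $\Sigma$ be as in Theorem \ref{maina}, and set $\bar r:=\min\{1,\frac12\injrad_M\}$.

\subsection{The curvature estimate}
We quote the following from Schoen \cite{Sc} for $n=2$ and from Schoen-Simon \cite[Corollary 1]{SS} for $3\leq n\leq 6$.

\begin{theo}[\cite{Sc,SS}]\label{curv}
There is $K=K(M,g,A)\geq 1$ such that $|\II(x)|\leq K/r$ whenever $x\in\Sigma$, $r\leq\bar r$ and $B(x,r)$ is stable. If $n=2$, then $K$ does not depend on $A$.
\end{theo}

To match this with the usual statements, note that $B(x,r)$ contains the geodesic ball of $M$ with the same center and radius. That ball is simply connected, so $\Sigma$ is two-sided in it, and (\ref{upper}) gives the area bound required in \cite{SS}. The second fundamental forms of $\Sigma$ in $M$ and in $\R^N$ differ by a bounded term.

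Let $P$, $m$ and $\rho$ be given by Lemma \ref{pierce}. Then
\begin{equation}\label{start}
m\leq \ind(\Sigma)+C\qquad\text{and}\qquad|\II|\leq 5K/\rho\ \text{ on }\Sigma.
\end{equation}

\subsection{The smoothed distance $f$}
Number the points of $P$ so that $p_1$ is arbitrary and each later $p_j$ is a point of $P$ farthest from $\{p_1,\dots,p_{j-1}\}$. Set
$$d_1:=\infty,\qquad d_j:=\dist(p_j,\{p_1,\dots,p_{j-1}\}),\qquad \rho_j(x):=|x-p_j|.$$
Then $d_1\geq d_2\geq\dots\geq d_m>0$, and
\begin{equation}\label{sep}
|p_i-p_j|\geq d_j\quad\text{for } i<j.
\end{equation}
Moreover, for each $x\in\R^N\setminus P$,
\begin{equation}\label{near}
\text{there is an index $j$ with}\quad\rho_j(x)<2\rho(x)\leq 2d_j.
\end{equation}
Indeed, let $k$ be the last index with $d_k\geq\rho(x)$. Every point of $P$, and in particular one nearest to $x$, is at distance less than $\rho(x)$ from some $p_j$ with $j\leq k$.

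Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. On $\R^N\setminus P$ define
$$u_j:=\frac{\chi(\rho_j/d_j)}{\rho_j},\qquad u:=\sum_{j=1}^m u_j,\qquad f:=\frac1u.$$
By (\ref{near}) we have $u\geq 1/(2\rho)$, so $f$ is smooth. The purpose of the cutoffs is that a tight cluster of points, seen from far away, contributes at most one term to $u$.

Say that $j$ is \emph{active} at $x$ if $\rho_j(x)<3d_j$. If $j$ is not active, then $u_j$ and all its derivatives vanish at $x$.

\begin{lemma}\label{smooth}
For $x\in\R^N\setminus P$, $t>0$ and $k=0,1,2$,
\begin{equation}\label{tail}
\sum_{j:\ \rho_j(x)\geq t}|D^ku_j(x)|\leq Ct^{-k-1}.
\end{equation}
Consequently $u\leq C/\rho$, $|Df|\leq C$ and $|D^2f|\leq C/\rho$.
\end{lemma}

\begin{proof}
Each term satisfies $|D^ku_j|\leq C\rho_j^{-k-1}$. If $i<j$ are active at $x$ and $\rho_i(x),\rho_j(x)\in[s,2s)$, then $|p_i-p_j|\geq d_j>s/3$ by (\ref{sep}). Comparing volumes, we see that at most $13^N$ active indices have $\rho_j(x)\in[s,2s)$. Summing over $s=t,2t,4t,\dots$ gives (\ref{tail}).

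Taking $t=\rho(x)$, we get $|D^ku|\leq C\rho^{-k-1}$. The bounds on $f$ follow from $u\geq1/(2\rho)$ and the formulas $Df=-u^{-2}Du$ and $D^2f=-u^{-2}D^2u+2u^{-3}Du\otimes Du$.
\end{proof}

\subsection{The set where $\nabla f$ is small}
Since $P$ is disjoint from $\Sigma$, the function $f$ restricts to a smooth function on $\Sigma$. The next estimate is the main step.

\begin{prop}\label{key}
There is $\delta=\delta(M,g)\in(0,\frac12]$ such that the set $Z:=\{x\in\Sigma;\ |\nabla f(x)|<\delta\}$ satisfies
$$\int_Z\rho^{-n}\leq CAm.$$
\end{prop}

\begin{proof}
Fix $x\in Z$, and consider the indices which are active at $x$ and satisfy $\rho_j(x)<\rho(x)/\delta$. The index given by (\ref{near}) is one of them.

\medskip
\textbf{Case A.} There are two such indices $i<j$. Then $j\geq 2$, $x\in B(p_j,3d_j)$, and by (\ref{sep}),
$$d_j\leq|p_i-p_j|<2\rho(x)/\delta.$$

\textbf{Case B.} The index $j$ given by (\ref{near}) is the only one. Near $x$ we have $u_j=1/\rho_j$. At $x$, Lemma \ref{smooth} and the identity $|\nabla u|=u^2|\nabla f|$ give
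$$\frac{|\nabla\rho_j|}{\rho_j^2}=|\nabla u_j|\leq|\nabla u|+\sum_{i:\ \rho_i\geq\rho/\delta}|Du_i|\leq\frac{C\delta}{\rho^2}+\frac{C\delta^2}{\rho^2},$$
with $C$ independent of $\delta$. Since $\rho_j<2\rho$, we can fix $\delta$ so small that this forces $|\nabla\rho_j|\leq\frac12$. Then
$$e_{p_j}(x)=\frac{1-|\nabla\rho_j|^2}{\rho_j^n}\geq 2^{-n-1}\rho(x)^{-n}.$$

The two cases show that, everywhere on $Z$,
$$\rho^{-n}\leq\Big(\frac2\delta\Big)^n\sum_{j=2}^m d_j^{-n}\,\mathbf{1}_{B(p_j,3d_j)}+2^{n+1}\sum_{j=1}^m e_{p_j}.$$
By (\ref{upper}) and Lemma \ref{energy}, each of the $2m-1$ terms has integral at most $CA$ over $\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{maina}}
The Hessian of $f$ on $\Sigma$ is $\nabla^2f=D^2f|_{T\Sigma}+\langle Df,\II\rangle$. By Lemma \ref{smooth} and (\ref{start}),
$$\delta^{-1}|\nabla^2f|+|\II|\leq CK/\rho.$$
Lemma \ref{CL} in the Appendix therefore provides a Morse function on $\Sigma$ whose number of critical points is at most
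$$CK^n\int_Z\rho^{-n}\leq CK^nAm\leq CK^nA\big(1+\ind(\Sigma)\big),$$
where we used Proposition \ref{key}. This is (\ref{morse}). By the Morse inequalities, the same number bounds $\sum_i b^i(\Sigma)$ over any field. We take $C_A=CK^nA$. When $n=2$, $K$ is independent of $A$, so $C_A$ is linear in $A$. \qed

\begin{remark}
The stable Bernstein theorem in $\R^{n+1}$ implies, by the usual blow-up argument, that $K$ can be taken independent of $A$. That theorem is proved in \cite{ChodoshLi,CLMS} for $n=3,4$ and in the preprints \cite{Mazet,HLW} for $n=5,6$. Granting these results, (\ref{morse}) gives $C_A=CA$ for all $2\leq n\leq 6$. They are not used anywhere else in this note.
\end{remark}

\section{Singular set in dimensions at least $8$}\label{singular}

In this section $n\geq7$, and all hypersurfaces are as in Theorem \ref{mainb}. The singular set of an integral $n$-varifold is the set of points of its support near which the support is not a smooth embedded $n$-dimensional submanifold.

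We quote two results. The first combines the compactness theorem and the sheeting theorem of Schoen-Simon \cite[Theorems 2 and 1]{SS}.

\begin{theo}[\cite{SS}]\label{compact}
Suppose that $\area(\Sigma_k)\leq A$, $x_k\in\Sing(\Sigma_k)$, $r_k\to0$, and $B(x_k,r_k)$ is stable for $\Sigma_k$. Then a subsequence of $(\Sigma_k-x_k)/r_k$ converges as varifolds in $B(0,1)$ to a stationary integral varifold $V$ such that $\Sing(V)$ contains $0$ and has Hausdorff dimension at most $n-7$.
\end{theo}

The hypotheses of \cite{SS} hold here. The mass is bounded by (\ref{upper}), and $(M-x_k)/r_k$ subconverges smoothly to an $(n+1)$-plane. The regular part of $\Sigma_k$ is two-sided in small geodesic balls, because such a ball stays simply connected when a closed set of codimension at least $8$ is removed.

For the second result, fix a metric inducing varifold convergence in $B(0,1)$. A ball $B(y,s)$ is \emph{$(l,\eta)$-symmetric} for $V$ if $(V-y)/s$ is within distance $\eta$, in $B(0,1)$, of an integral cone invariant under the translations of some $l$-plane.

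\begin{theo}[{\cite[Theorem 1.4]{NV}}]\label{nv}
Let $V$ be an integral $n$-varifold in $B(0,2)\subset\R^N$ whose mass and mean curvature are bounded by $\Lambda$. Let $S^l_\eta$ be the set of $y\in\spt V\cap B(0,1)$ such that no ball $B(y,s)$ with $0<s<1$ is $(l+1,\eta)$-symmetric. Then $\mathcal{H}^l(S^l_\eta)\leq C(N,\Lambda,\eta)$.
\end{theo}

\subsection{Singular points in a stable ball}
Part (i) below is the stable case of the Naber-Valtorta estimate, as observed in \cite{Song,AMM1}; we include the deduction. Part (ii) is a form of Federer's dimension reduction.

\begin{lemma}\label{local}
There is $\epsilon=\epsilon(M,g,A)\in(0,1)$ with the following properties. Suppose that $x\in\Sing(\Sigma)$, $r\leq\epsilon$ and $B(x,r)$ is stable. Then
\begin{enumerate}[label=(\roman*)]
\item $\mathcal{H}^{n-7}\big(\Sing(\Sigma)\cap B(x,r/2)\big)\leq C_Ar^{n-7}$;
\item if $n=7$ and $|p-x|=5r$, then $\int_{\Sigma\cap B(x,r/10)}e_p\geq\epsilon$.
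\end{enumerate}
\end{lemma}

\begin{proof}
(i) There is $\eta=\eta(M,g,A)>0$ such that no stable ball of radius at most $\eta$ centered at a singular point is $(n-6,\eta)$-symmetric. Otherwise we could apply Theorem \ref{compact} to counterexamples with $\eta\to0$. The limit $V$ would be invariant in $B(0,1)$ along an $(n-6)$-plane and singular at $0$, so $\Sing(V)$ would have dimension at least $n-6$.

Take $\epsilon\leq\eta$ and rescale $B(x,r)$ to $B(0,2)$. The mass is then at most $CA$ by (\ref{upper}), the mean curvature is at most $C$, and all singular points in $B(0,1)$ belong to $S^{n-7}_\eta$. Theorem \ref{nv} gives (i).

(ii) Suppose that there are counterexamples $\Sigma_k,x_k,r_k,p_k$ with $\epsilon=1/k$. Let $V$ be a limit given by Theorem \ref{compact}. We may assume that $(p_k-x_k)/r_k\to q$, where $|q|=5$. The integral in (ii) is scale invariant, and its integrand depends continuously on the point, the tangent plane and $p$. Hence $(y-q)^\perp=0$ for $\|V\|$-almost every $y\in B(0,1/10)$. Testing the stationarity of $V$ with the field $\varphi(y)(y-q)$ then gives
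$$\int\big(n\varphi+\langle y-q,D\varphi\rangle\big)\,d\|V\|=0\qquad\text{for all }\varphi\in C^1_c(B(0,1/10)).$$
It follows that for every $\psi\in C^1_c(B(0,1/20))$, the function
$$s\mapsto s^n\int\psi\big(q+s(y-q)\big)\,d\|V\|(y)$$
has zero derivative on a fixed interval around $s=1$. So, near $0$, the support of $V$ is invariant under dilations with center $q$ and ratio close to $1$. Since $0$ is singular, $\Sing(V)$ contains a segment. This is impossible, as $\Sing(V)$ has dimension $0$ when $n=7$.
\end{proof}

We now begin the proof of Theorem \ref{mainb}. Apply Lemma \ref{pierce} with $\bar r=\epsilon$, so that
$$m\leq C_A\big(1+\ind(\Sigma)\big).$$
By Vitali's covering lemma there are finitely many points $x_\alpha\in\Sing(\Sigma)$ such that, with $r_\alpha:=\rho(x_\alpha)/5$, the balls $b_\alpha:=B(x_\alpha,r_\alpha/10)$ are disjoint and the balls $B(x_\alpha,r_\alpha/2)$ cover $\Sing(\Sigma)$. Each $B(x_\alpha,r_\alpha)$ is stable, so Lemma \ref{local} (i) gives
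$$\mathcal{H}^{n-7}\big(\Sing(\Sigma)\big)\leq C_A\sum_\alpha r_\alpha^{n-7}.$$
It remains to show that
\begin{equation}\label{goal}
\sum_\alpha r_\alpha^{n-7}\leq C_A\,m^{7/n}.
\end{equation}

\subsection{The case $n+1=8$}
Here the left side of (\ref{goal}) is the number of balls $b_\alpha$. Apply Lemma \ref{local} (ii) at each $x_\alpha$, with $p$ a nearest point of $P$. Since the $b_\alpha$ are disjoint, Lemma \ref{energy} gives
$$\epsilon\cdot\sharp\{b_\alpha\}\leq\sum_{p\in P}\int_\Sigma e_p\leq CAm.$$
This proves (\ref{goal}).

\subsection{The case $n+1\geq9$}
For $t\in\{2^{-1},2^{-2},\dots\}$, let $\nu(t)$ be the number of $\alpha$ with $t\leq r_\alpha<2t$. The corresponding balls $b_\alpha$ are disjoint, have radius at least $t/10$, and lie within distance $11t$ of $P$. Comparing volumes in $\R^N$ gives $\nu(t)\leq Cm$, and (\ref{lower}) gives $\nu(t)\leq CAt^{-n}$. Set $\tau:=m^{-1/n}$. Since $n>7$,
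$$\sum_\alpha r_\alpha^{n-7}\leq C\sum_{t\leq\tau}m\,t^{n-7}+C\sum_{t>\tau}A\,t^{-7}\leq C\big(m\tau^{n-7}+A\tau^{-7}\big)=C(1+A)\,m^{7/n}.$$
This proves (\ref{goal}) and completes the proof of Theorem \ref{mainb}. \qed

\section{An open problem}\label{open}

The product of area and index in (\ref{morse}) arises because every point of $P$ is charged for the whole area of $\Sigma$, even if only a few of the sheets near it are unstable. Caniato's theorem shows that this loss can be avoided for surfaces, and he asks in \cite{Caniato} about higher dimensions.

\medskip
$\mathbf{Q}:$ For $3\leq n\leq6$, is $\sum_i b^i(\Sigma;\mathbb{Z}_2)\leq C\big(\ind(\Sigma)+\area(\Sigma)\big)$ with $C=C(M,g)$?

\section{Appendix}

When $f$ is constant, the following lemma is a weak form of the Chern-Lashof inequality \cite{ChernLashof}, and the proof is an adaptation of theirs. The map $\Phi$ below also appears in S. Brendle's proof of the isoperimetric inequality \cite{Brendle}.

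\begin{lemma}\label{CL}
Let $\Sigma^n\subset\R^N$ be a smooth closed submanifold, $f\in C^\infty(\Sigma)$ and $\delta>0$. Then $\Sigma$ has a Morse function with at most
$$C(N)\int_{\{|\nabla f|<\delta\}}\big(\delta^{-1}|\nabla^2f|+|\II|\big)^n$$
critical points.
\end{lemma}

\begin{proof}
For $a\in\R^N$ let $f_a(x):=f(x)-\langle a,x\rangle$. On the normal bundle of $\Sigma$, which has dimension $N$, define
$$\Phi(x,v):=\nabla f(x)+v\in\R^N.$$
A point $x$ is critical for $f_a$ exactly when $a=\Phi(x,v)$ for some normal vector $v$, which is then unique. In that case the Hessian of $f_a$ at $x$ is
$$h(x,v):=\nabla^2f(x)-\langle v,\II(x)\rangle.$$
Split the tangent space of the normal bundle into horizontal and vertical parts, and write $\R^N=T_x\Sigma\oplus(T_x\Sigma)^\perp$. Then $d\Phi$ is block triangular, with diagonal blocks $h(x,v)$ and the identity. So the Jacobian of $\Phi$ is $|\det h|$, and $f_a$ is Morse whenever $a$ is a regular value of $\Phi$. By Sard's theorem this holds for almost every $a$.

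If $|\Phi(x,v)|<\delta$, then $|\nabla f(x)|<\delta$ and $|v|<\delta$. Writing $\omega_k$ for the volume of the unit $k$-ball, we get from the area formula
$$\int_{\{|a|<\delta\}}\sharp\operatorname{Crit}(f_a)\,da=\int_{\{|\Phi|<\delta\}}|\det h|\leq\omega_{N-n}\delta^{N-n}\int_{\{|\nabla f|<\delta\}}\big(|\nabla^2f|+\delta|\II|\big)^n.$$
Divide by $\omega_N\delta^N$, and choose a regular value $a$ for which $\sharp\operatorname{Crit}(f_a)$ does not exceed its average.
\end{proof}

\end{document}
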